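\documentclass[11pt]{article}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}

\newtheorem{teo}{Theorem}[section]
\newtheorem{lem}[teo]{Lemma}
\newtheorem{defi}[teo]{Definition}
\newtheorem{cor}[teo]{Corollary}
\newtheorem{prop}[teo]{Proposition}
\newtheorem*{teo*}{Theorem}
\newtheorem*{defi*}{Definition}
\theoremstyle{remark}
\newtheorem*{rem}{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\T}{\mathbb{T}}
\renewcommand{\L}{\mathbb{L}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\ka}{\kappa}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\RHom}{RHom}
\DeclareMathOperator{\Der}{Der}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\Pois}{Pois}
\DeclareMathOperator{\Spec}{Spec}

\title{When do Poisson bivectors and Poisson brackets agree\\ on an affine derived stack?}
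\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
For a commutative dg algebra $A$, Melani constructed a map from the space of $n$-shifted Poisson bivectors on $\Spec A$ to the space of homotopy Poisson brackets on $A$, and proved that it is an equivalence when the cotangent complex is perfect. We prove the converse, for each $n$ separately, for all connective algebras with finitely generated cohomology ring. For an ordinary affine variety, the map is therefore an equivalence exactly when the variety is a local complete intersection. We also settle the case of connected coconnective algebras. Without finite generation, we show that the theorem holds under a strictly weaker hypothesis.
\end{abstract}

\section*{Introduction}

A Poisson structure on a smooth variety can be presented by its bracket or by its bivector, because exterior powers commute with duals of vector bundles. On a singular variety the sheaf of differentials is not locally free, and one may hope that passing to the cotangent complex restores the correspondence. This paper is about when it does.

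Let $k$ be a field of characteristic zero, let $A$ be a commutative dg algebra over $k$, and let $X=\Spec A$. We write $\L_A$ for the cotangent complex and $\T_A$ for its dual. Symmetric powers are always taken in the derived category.

\begin{defi*}[\cite{PTVV}, \cite{Me}]
The space of $n$-shifted Poisson bivectors on $X$ is
$$\Pois(X,n)=\Map_{\mathsf{dgLie^{gr}}}\big(k[-1](2),\ \Sym_A(\T_A[-n-1])[n+1]\big).$$
The space $P^h_{n+1}(A)$ of homotopy Poisson brackets is the homotopy fiber, over the product of $A$, of
$\Map_{\mathsf{dgOp}}(P_{n+1},\mathrm{End}_A)\to\Map_{\mathsf{dgOp}}(\mathrm{Comm},\mathrm{End}_A)$.
\end{defi*}

For $A$ in degrees $(-\infty,m]$, the main theorem of \cite{Me} provides a map
$$\phi_n:\Pois(X,n)\longrightarrow P^h_{n+1}(A),$$
which is an equivalence if $\L_A$ is perfect. Later treatments remove this hypothesis by changing the left hand side: they define polyvectors to be multi-derivations, that is, duals of symmetric powers of $\L_A[n+1]$. See \cite[Theorem 1.4.9]{CPTVV}, \cite[Corollary 2.1.11]{PV}, \cite[Theorem 4.5]{MS} and \cite{Pr}. These results do not decide whether the hypothesis is needed for $\phi_n$ itself. We prove the following.

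\begin{teo*}
Let $A$ be a commutative dg algebra in degrees $(-\infty,m]$.
\begin{enumerate}
\item[(1)] If $\T_A$ is perfect, then $\phi_n$ is an equivalence for all $n$.
\item[(2)] Suppose that $m=0$ and that $H^*(A)$ is a finitely generated $k$-algebra. Fix any $n\in\Z$. Then $\phi_n$ is an equivalence if and only if $\L_A$ is perfect. If $\L_A$ is not perfect, then $\pi_i(\phi_n)$, based at the zero structure, fails to be bijective for infinitely many $i$.
\item[(3)] Suppose that $H^{<0}(A)=0$ and $H^0(A)=k$. Then $\phi_n$ is an equivalence for all $n$ if and only if $\L_A$ is perfect. It is an equivalence for some $n$ if and only if $k\otimes_A\L_A$ has bounded cohomology. The two conditions agree if $H^1(A)=0$ and $\dim H^*(A)<\infty$.
\item[(4)] There are algebras with $m=0$, $H^0(A)=k$ and $\dim H^i(A)<\infty$ for all $i$, such that every $\phi_n$ is an equivalence and $\L_A$ is not perfect. One can arrange that $\T_A=0$, or that $\T_A$ is not perfect.
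\end{enumerate}
\end{teo*}

Part (2) is the main result. It applies to every derived affine scheme of finite type with bounded coherent cohomology. For a classical affine scheme of finite type, it says that bivectors and brackets agree precisely on local complete intersections. For the cochains of a simply connected finite CW complex, part (3) says that they agree precisely when the complex is rationally elliptic. Part (1) is formal, but by (4) it is strictly more general than the theorem of \cite{Me}. Part (4) also shows that (2) does not extend to all algebras almost of finite presentation. We do not obtain a converse outside the classes in (2) and (3), for instance when $A$ has cohomology in both positive and negative degrees.

Section 1 fixes notation. In Section 2 we work over a local algebra with bounded cohomology, and show that the pairing of $\T$ with $\L$ has finite rank at the closed point. This combines two known ideas. Briggs \cite{Br} and Briggs--Iyengar \cite{BI} showed that Andr\'e--Quillen classes factoring through a perfect complex are radical in the homotopy Lie algebra, and the radical is finite dimensional by \cite{FHJLT}. We give a direct proof, which needs no finite type assumption. The second ingredient is a criterion for finite flat dimension in terms of symmetric powers. Its use of nilpotence is modelled on Gerko's argument for Tor-independent modules \cite{Ge}, \cite{AS}. To pass from closed points to all of $X$, we adapt a degree bound of Friedlander and Halperin \cite{FH}.

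In Section 3 we deduce parts (1)--(3), and exhibit ordinary Poisson brackets that come from no bivector. Section 4 proves part (4) by killing derivations one after another, much as Gabber's example in \cite{MuS} kills differentials.

\section{Notations}

\begin{itemize}
\item Gradings are cohomological, and ``cdga'' stands for commutative dg algebra. The graded dual of a graded vector space $V$ is $V^*$. Elements are taken to be homogeneous. For $\mathsf{dgOp}$, $\mathsf{dgLie^{gr}}$ and $P_n$ we follow \cite{Me}.

\item $D(A)$ is the derived category of a cdga $A$. We write $M\in D^{\geq b}$ if $H^j(M)=0$ for $j<b$, and define $D^{\leq b}$ similarly. Tensor products, symmetric powers and duals $M^\vee=\RHom_A(M,A)$ of objects of $D(A)$ are derived. Every module is a filtered homotopy colimit of perfect modules.

\item The $p$-th tensor power of the evaluation $M^\vee\otimes M\to A$ is adjoint to a map $(M^\vee)^{\otimes p}\to(M^{\otimes p})^\vee$. Its direct summand of symmetric invariants is denoted by
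$$\gamma_p(M):\Sym^p(M^\vee)\longrightarrow(\Sym^pM)^\vee .$$
The maps $\gamma_0$ and $\gamma_1$ are invertible, and $\gamma_p(M[2])=\gamma_p(M)[-2p]$.

\item We call $M$ \emph{tame} if there is $c\geq0$ such that the fiber of $\gamma_p(M)$ lies in $D^{\geq-c}$ for all $p$. If $M$ is tame, so is $M[2]$.

\item A \emph{minimal Sullivan algebra} is a cdga $(\Sym V,d)$ with an exhaustive filtration $0=V(0)\subset V(1)\subset\cdots$ such that $dV(j)\subset\Sym^{\geq2}V(j-1)$. For us $V$ lies either in positive degrees or in negative degrees. In the second case we take $V(j)=V^{\geq-j}$.
\end{itemize}

\section{Symmetric powers and duality}

\subsection{Local algebras}

Throughout this section $\ka$ is a field of characteristic zero.

\begin{defi}
A cdga $K$ over $\ka$ with bounded cohomology and $H^0(K)=\ka$ is \emph{local} if it is of one of two kinds. It is \emph{negative} if $H^{>0}(K)=0$ and $\dim H^*(K)<\infty$. It is \emph{positive} if $H^{<0}(K)=0$. Its \emph{amplitude} is $a=\max\{|j|:H^j(K)\neq0\}$.
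\end{defi}

Fix such a $K$. It has a minimal Sullivan model $S=(\Sym V,d)$. For the positive case see \cite[\S\S12, 14]{FHT}. In the negative case one attaches finitely many generators in each of the degrees $-1,-2,\dots$.

We replace $K$ by the quotient of $S$ by an acyclic ideal. In the negative case the ideal is $S^{<-a}\oplus dS^{-a-1}$. In the positive case it is the sum of $S^{>a}$ and a complement of the cocycles in $S^a$. Thus $K$ lies in degrees $[-a,0]$ or $[0,a]$, we have $K^0=\ka$, and the augmentation ideal satisfies $\m^{a+1}=0$. A negative $K$ is now finite dimensional.

We identify $D(S)$ with $D(K)$ and put $\ka_*M=H^*(\ka\otimes_KM)$. This functor commutes with tensor products and symmetric powers. A morphism $f$ is \emph{$\ka$-null} if $\ka_*f=0$. The next lemma lists standard consequences of the nilpotence of $\m$.

\begin{lem}\label{nil}
\begin{enumerate}
\item[(1)] A composite or a tensor product of more than $a$ $\ka$-null maps is zero.
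\item[(2)] If $\ka_*M=0$ or $M^\vee=0$, then $M=0$.
\item[(3)] If $\ka_*M$ is finite dimensional, or if $M^\vee$ is perfect, then $M$ is perfect.
\end{enumerate}
\end{lem}

\begin{proof}
(1) If $f:M\to N$ is $\ka$-null, then $\ka\otimes f=0$. So $M\to N\to\ka\otimes N$ vanishes, and $f$ factors through $\m\otimes N$. A composite of $a+1$ such maps, with target $N$, factors through $\m^{\otimes(a+1)}\otimes N\to N$, which is zero. A tensor product of $r$ $\ka$-null maps is a composite of $r$ $\ka$-null maps.

(2) If $\ka_*M=0$, apply (1) to the identity. Suppose that $M^\vee=0$ and $M\neq0$. Then $(\ka\otimes M)^\vee=\RHom(\ka,M^\vee)=0$, while $\ka\otimes M$ is a nonzero sum of shifts of $\ka$. Hence $\ka^\vee=0$. The finite $\m$-adic filtration gives $K^\vee=0$, which is absurd.

(3) Suppose that $\dim\ka_*M<\infty$, and let $(Y_\alpha)$ be a family of modules. The map
$$\textstyle\bigoplus_\alpha\RHom(M,N\otimes Y_\alpha)\longrightarrow\RHom(M,\bigoplus_\alpha N\otimes Y_\alpha)$$
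is invertible if $N$ is a complex of $\ka$-vector spaces, by adjunction. By the $\m$-adic filtration it is invertible for $N=K$. So $M$ is compact, that is, perfect. If $M^\vee$ is perfect, the cone of $M\to M^{\vee\vee}$ has zero dual, and it vanishes by (2).
\end{proof}

\begin{defi}
The \emph{evaluation rank} of $M$ is the rank of the pairing $\ka_*(M^\vee)\otimes\ka_*M\to\ka$.
\end{defi}

\begin{prop}\label{kernel}
Let $M$ have finite evaluation rank, and let $W_0\subset W=\ka_*(M^\vee)$ be the kernel of the pairing.
\begin{enumerate}
\item[(1)] For $p>a$, the map $\ka_*\gamma_p(M)$ vanishes on $\Sym^pW_0$.
\item[(2)] If $\gamma_p(M)$ is invertible for one $p>a$, then $M$ is perfect.
\item[(3)] If $M'\to M$ has perfect cone, then $M'$ has finite evaluation rank.
\end{enumerate}
\end{prop}

\begin{proof}
(1) The space $W_0$ is the annihilator of finitely many elements of $\ka_*M$. Choose a map $Q\to M$, with $Q$ perfect, such that they come from $\ka_*Q$. Let $N$ be the fiber of $M^\vee\to Q^\vee$. Since $\ka_*(Q^\vee)=(\ka_*Q)^*$, the image of $\ka_*N$ in $W$ is $W_0$. Therefore the evaluation $N\otimes M\to K$ is $\ka$-null, and its $p$-th tensor power is zero. By adjunction, $\gamma_p(M)$ vanishes on $\Sym^pN$.

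(2) By (1) we have $\Sym^pW_0=0$. So $W_0$, and hence $W$, is finite dimensional. Now apply Lemma \ref{nil}(3) twice.

(3) The image of $\ka_*(M^\vee)$ in $\ka_*(M'^\vee)$ has finite codimension. On it, the pairing for $M'$ is induced by the pairing for $M$.
\end{proof}

\subsection{The evaluation rank of the cotangent complex}

The cotangent complex of $K$ over $\ka$ is $\L=\Omega^1_S=S\otimes V$. Put $\T=\L^\vee$.

\begin{teo}\label{rank}
The module $\L$ has finite evaluation rank.
\end{teo}

Let $W=\ka_*\T$. The pairing is a map $W\to V^*$, written $w\mapsto w^\flat$. We must show that its image $R$ is finite dimensional. We first recall two standard constructions.

Let $M=S\otimes U$ be a semi-free module. The commutator of its differential with the connection $d_{\mathrm{dR}}\otimes1$ is the Atiyah class $M\to\L[1]\otimes M$. It is natural in $M\in D(S)$ and vanishes for $M=S$. On $\ka_*$ it gives a map $\ka_*M\to V[1]\otimes\ka_*M$, induced up to sign by the part of the differential that is linear in $V$. By contraction, each $x\in V^*$ acts on $\ka_*M$. This action is natural and obeys the Leibniz rule on tensor products. Each element of $\ka_*M$ is killed by a subspace of finite codimension of $V^*$. Contracting with $\T$ instead gives a natural map
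$$\alpha_M:\T[-1]\otimes M\longrightarrow M,\qquad(\ka_*\alpha_M)(w\otimes\mu)=w^\flat\mu .$$

The \emph{acyclic closure} of $S$ is an extension $E=S\otimes\cH$ with $\cH=\Sym(V[1])$. Take a basis of $V$ adapted to the filtration. For a basis element $v\in V(j)$, the corresponding generator $\bar v$ of $\cH$ satisfies
\begin{equation}\label{closure}
d\bar v=v-e_v .
\end{equation}
Here $e_v$ involves only $V(j-1)$ and $V(j-1)[1]$, and lies in the ideal generated by $V(j-1)$. Grade $E$ by word length in $V$. Let $E'$ be the same algebra, equipped with the part $d'$ of the differential that raises length by exactly one. A triangular change of variables shows that $E$ and $E'$ are quasi-isomorphic to $\ka$. To construct $e_v$ inductively, solve $de_v=dv$ at the previous stage. The length zero part of a solution is a $d'$-cocycle, hence a scalar, and can be dropped. In particular $\ka_*\ka=\cH$, and $V^*$ acts on $\cH$ by derivations.

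\begin{lem}\label{slice}
Suppose that $R$ is infinite dimensional. Let $Z\subset R$ be a finite set, and let $R'\subset R$ be a graded subspace of finite codimension. There are $x\in R'$ and $h\in\cH$ with $xh=1$ and $zh=0$ for all $z\in Z$.
\end{lem}

\begin{proof}
Choose $Q\to\T$, with $Q$ perfect, such that $Z$ comes from $\ka_*Q$. Let $V'$ be the kernel of the map $V\to\ka_*(Q^\vee)$ induced by $\L\to Q^\vee$. It has finite codimension, is annihilated by the functionals in $Z$, and is stable under the action of $V^*$. On $V=\ka_*\L$, that action sends $v$ to the partial derivatives of the quadratic polynomial $d'v$. It follows that $d'V'\subset\Sym^2V'$.

As $R'$ is infinite dimensional, some $x\in R'$ does not vanish on $V'$. Choose $v\in V'\cap V(j)$ with $x(v)=1$ and $j$ minimal, and put $V_0=V'\cap V(j-1)$. Then $x$ and $Z$ vanish on $V_0$, the algebra $S_0=(\Sym V_0,d')$ is a minimal Sullivan algebra, and $d'v\in\Sym^2V_0$.

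Let $E'_0=S_0\otimes\cH_0$ be the analogue of $E'$ for $S_0$. In it, the cocycle $d'v$ is the boundary of an element of $V_0\otimes\cH_0$. Since $E'\to\ka$ is a trivial fibration, there is a map of $S_0$-algebras $E'_0\to E'$. Applying it and taking the length one component, we get $e\in V_0\otimes\cH$ with $d'e=d'v$. Then $v-e=d'h$ for some $h\in\cH$. Thus $yh=\pm y(v)$ for every $y\in V^*$ that vanishes on $V_0$, and $h$ or $-h$ is as required.
\end{proof}

\begin{proof}[Proof of Theorem \ref{rank}]
Suppose that $R$ is infinite dimensional. Put $M_0=\ka$, and let $M_{j+1}$ be the cone of $\alpha_{M_j}$. By naturality of $\alpha$, every map from $M_j$ to a shift of $S$ factors through $M_{j+1}$. We will show that each $M_j\to M_{j+1}$ is $\ka$-null. Then $M_0\to M_{a+1}$ is zero, so that $\ka^\vee=0$, contradicting Lemma \ref{nil}(2).

Put $N_j=\ka_*M_j$. We prove the following statement by induction on $j$.
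\begin{itemize}
\item[$(*_j)$] $N_j$ embeds in $W^{\otimes j}\otimes\cH$, compatibly with the action of $V^*$. For each $\mu\in N_j$ there is a finite set $Z_\mu\subset R$ such that $\mu h\in N_j$ for all $h\in\cH$ killed by $Z_\mu$.
\end{itemize}
This is clear for $j=0$. Assume $(*_j)$ and let $\mu\in N_j$. Lemma \ref{slice} gives $x\in R$ with $x\mu=0$, and $h$ killed by $Z_\mu$ with $xh=1$. Then $\mu h\in N_j$ and $x(\mu h)=\pm\mu$. So $\ka_*\alpha_{M_j}$ is onto, and $M_j\to M_{j+1}$ is $\ka$-null.

It follows that $M_{j+1}\to\T\otimes M_j$ identifies $N_{j+1}$ with the set of tensors $\sum w_i\otimes\mu_i$ such that $\sum w_i^\flat\mu_i=0$. If $h$ is killed by all the $w_i^\flat$ and all the $Z_{\mu_i}$, then $\mu_ih\in N_j$ and
$$\textstyle\sum w_i^\flat(\mu_ih)=\big(\sum w_i^\flat\mu_i\big)h=0 .$$
This proves $(*_{j+1})$.
\end{proof}

\subsection{Negative algebras}

Let $K$ be negative. Consider a dg module $N=K\otimes U$ whose underlying graded module is free. It is \emph{minimal} if $dN\subset\m N$. In general, write the complex $N/\m N$ as $U'\oplus C\oplus dC$, with $U'$ representing its cohomology. Lifts of $C$ and their differentials generate a contractible submodule of $N$. Since $\m$ is nilpotent, the quotient has the form $K\otimes U'$. It is minimal and homotopy equivalent to $N$. In particular, every $N\in D(K)$ has a minimal K-projective model $K\otimes\ka_*N$.

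\begin{lem}\label{flat}
Suppose that $\Sym^pN\in D^{\geq-c}$ for all $p\geq0$. Then $\ka_*N$ is bounded below.
\end{lem}

\begin{proof}
Take a minimal model $N=K\otimes U$. We assume that $U^{<0}$ is infinite dimensional and derive a contradiction.

Let $F$ be the dg submodule $K\otimes U^{\geq0}$. The quotient $G=K\otimes U^{<0}$ is semi-free, so $F$ is K-projective too. Tensoring with $F$ preserves $D^{\geq b}$ for every $b$, since an object of $D^{\geq b}$ has a model in degrees $\geq b$. The module $\Sym^pG$ is nonzero and lies in $D^{\leq-p}$. Hence
$$b_p:=p+\inf\{j:H^j(\Sym^pG)\neq0\}\leq0 .$$

Fix $p$, and let $J_i\subset\Sym^pN$ be spanned by the products with at least $i$ factors in $F$. Then
$J_i/J_{i+1}=\Sym^iF\otimes\Sym^{p-i}G$ lies in $D^{\geq b_{p-i}-p+i}$. The triangle $J_0\to J_0/J_l\to J_l[1]$ gives
\begin{equation}\label{estimate}
J_0/J_l\in D^{\geq\beta-p},\qquad\beta=\min\Big(p-c,\ \min_{l\leq i\leq p}(b_{p-i}+i-1)\Big).
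\end{equation}
Taking $l=1$, we get $b_p\geq-c$ by induction on $p$. So $b=\liminf b_p$ is an integer. Choose $p_0$ such that $b_q\geq b$ for all $q\geq p_0$.

Now take $l=2$. For large $p$ we have $\beta\geq b+1$. Indeed, if $p-i\geq p_0$ then $b_{p-i}+i-1\geq b+1$, and otherwise $b_{p-i}+i-1\geq p-p_0-c$. Thus the connecting map
$$\partial_p:\Sym^pG\longrightarrow F\otimes\Sym^{p-1}G\,[1]$$
has its fiber $J_0/J_2$ in $D^{\geq b-p+1}$ for large $p$. By minimality, $\partial_p$ is $\ka$-null.

Consider the maps $F^{\otimes j}\otimes\partial_{p-j}[j]$ for $0\leq j\leq a$. For large $p$, all their fibers lie in $D^{\geq b-p+1}$, so all of them are injective on $H^{b-p}$. Their composite is zero by Lemma \ref{nil}(1). Hence $H^{b-p}(\Sym^pG)=0$ for all large $p$. But $b_p=b$ for infinitely many $p$, a contradiction.
\end{proof}

\begin{prop}\label{negative}
Over a negative algebra, a bounded above tame module $M$ of finite evaluation rank is perfect.
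\end{prop}

\begin{proof}
Replacing $M$ by $M[2e]$ with $e\geq0$, we may assume that $M\in D^{\leq0}$. Then $(\Sym^pM)^\vee\in D^{\geq-a}$ for all $p$. By tameness, Lemma \ref{flat} applies to $M^\vee$. So $W=\ka_*(M^\vee)$ is bounded below.

Let $K\otimes U$ be a minimal model of $M$. As $K$ is finite dimensional, $\Hom_K(K\otimes U,K)=K\otimes U^*$. This module is minimal, and $U^*$ is bounded below. It need not be K-projective a priori, so we take a minimal K-projective resolution $K\otimes W\to K\otimes U^*$. Modulo $\m$ this is the map $W\to U^*$ given by the pairing.

The cone of the resolution is homotopy equivalent to an acyclic minimal module $K\otimes U'$ with $U'$ bounded below. Suppose that $U'\neq0$. Let $u\in U'$ be nonzero of lowest degree, and let $z\in K^{-a}$ be a nonzero cocycle. Since $z\m=0$, the element $zu$ is a nonzero cocycle in the lowest degree of $K\otimes U'$, contradicting acyclicity. So $U'=0$, and $W\to U^*$ is bijective. As it has finite rank, $U$ is finite dimensional.
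\end{proof}

An almost perfect complex can be perfect at every closed point without being perfect, as $\bigoplus_{j\geq0}\big(k[t]/(t-j)\big)[j]$ shows. To exclude this we need a uniform bound. The next lemma is the negatively graded version of \cite{FH}; see also \cite[\S32]{FHT}.

\begin{lem}\label{uniform}
If $K$ is negative and $V$ is finite dimensional, then $V$ lies in degrees $\geq-2a-1$.
\end{lem}

\begin{proof}
Write $\|v\|$ for minus the degree of $v$. Let $x_1,\dots,x_q$ be the even generators and $y_1,\dots,y_r$ the odd ones, each list ordered by decreasing $\|\cdot\|$.

We claim that $r\geq q$ and that $\|y_i\|\geq2\|x_i\|+1$ for $i\leq q$. Fix $i\leq q$. Let $\bar\ka$ be an algebraic closure of $\ka$, and let $u$ have degree $-2$. Define a map of graded algebras $\psi:S\to\bar\ka[u^{\pm1}]$ by $x_j\mapsto c_ju^{\|x_j\|/2}$ for $j\leq i$, sending the other generators to zero. It commutes with differentials if and only if $\psi(dy_l)=0$ for all $l$. These are polynomial equations in $c_1,\dots,c_i$ without constant term. The $l$-th one is trivial unless $\|y_l\|\geq2\|x_i\|+1$.

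If the claim fails for $i$, there are fewer than $i$ nontrivial equations, so there is a nonzero solution. Take a generator $v$ with $\psi(v)\neq0$ and $\|v\|$ minimal. By \eqref{closure}, the element $d\bar v=\psi(v)$ is a unit in $\bar\ka[u^{\pm1}]\otimes_SE$. Hence $\ka_*(\bar\ka[u^{\pm1}])=0$, which contradicts Lemma \ref{nil}(2). This proves the claim.

Next we show that $\ka^\vee$ has one-dimensional cohomology, in degree $-\delta$, where
$$\textstyle\delta=\sum_l\|y_l\|-\sum_i(\|x_i\|+1).$$
If the differential of $S$ is zero, this is the Koszul computation of $\mathrm{Ext}(\ka,S)$ for a tensor product of polynomial and exterior algebras. In general
$$\textstyle\ka^\vee=\Hom_S(E,S)=\prod_{s\geq0}\Hom_\ka(\cH,\Sym^sV).$$
Consider first the part of the differential that raises $s$ by one. The resulting complex is finite dimensional for each value of $s$ and of the degree. Give $v$ and $\bar v$ a common weight, larger than the weights of the monomials in $dv$ and $e_v$. The weight filtration is finite in each bidegree, and its associated graded is the complex for $d=0$. So the cohomology is one-dimensional, in degree $-\delta$. The filtration by $s$ is complete, so the perturbation lemma gives the same answer for the full differential.

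Since $\ka^\vee\in D^{\geq-a}$, we have $\delta\leq a$. The claim gives $\delta\geq\sum_l(\|y_l\|-1)/2$. Hence $\|y_l\|\leq2a+1$ and $\|x_i\|\leq a$.
\end{proof}

\subsection{Positive algebras}

Let $K$ be positive. An object $N\in D^{\geq b}$ has a model in degrees $\geq b$, namely the sum of $N^{>b}$ and a complement of the boundaries in $N^b$. The bar construction then shows that $\ka_*N$ lies in degrees $\geq b$. The converse follows from the $\m$-adic filtration of $K$. So
\begin{equation}\label{texact}
N\in D^{\geq b}\iff\ka_*N\text{ lies in degrees}\geq b .
\end{equation}

\begin{prop}\label{positive}
If $K$ is positive and some shift $M$ of $\L$ is tame, then $V$ is bounded.
\end{prop}

\begin{proof}
Let $c$ be as in the definition of tameness, and let $W_0\subset W=\ka_*(M^\vee)$ be the kernel of the pairing. By \eqref{texact}, the kernel of $\ka_*\gamma_{a+1}(M)$ lies in degrees $\geq-c$. By Theorem \ref{rank} and Proposition \ref{kernel}(1), it contains $\Sym^{a+1}W_0$. So $W_0$ is bounded below, and hence so is $W$. Replacing $M$ by $M[2e]$ with $e\geq0$, we may assume that $W$ lies in degrees $\geq0$. Then $\Sym^p(M^\vee)\in D^{\geq0}$ by \eqref{texact}, and $(\Sym^pM)^\vee\in D^{\geq-c-1}$ for all $p$.

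Write $M=K\otimes U$, where $U$ is a shift of $V$. By minimality, $F=K\otimes U^{\leq0}$ is a dg submodule. Both $F$ and $G=M/F$ are semi-free, and $\RHom(\Sym^iF,-)$ preserves $D^{\geq b}$ for all $i$ and $b$. The cone of $(\Sym^pG)^\vee\to(\Sym^pM)^\vee$ has a finite filtration with quotients
$$\RHom\big(\Sym^iF,(\Sym^{p-i}G)^\vee\big),\qquad1\leq i\leq p .$$
By induction, $(\Sym^pG)^\vee\in D^{\geq-c-1}$ for all $p$. On the other hand, $(\Sym^pG)^\vee=\Hom_\ka(\Sym^p(U^{>0}),K)$ lies in degrees $\leq a-p$. It therefore vanishes for large $p$, and so does $\Sym^pG$ by Lemma \ref{nil}(2). Thus $U^{>0}$ is finite dimensional, and $V$ is bounded.
\end{proof}

\section{Applications to shifted Poisson structures}

We first recall the map $\phi_n$. Take $A$ cofibrant, and let $\mathfrak t\to\Der(A,A)$ be a cofibrant replacement of dg Lie algebroids. By \cite[Theorems 3.1 and 3.3]{Nu}, such a replacement exists and is cofibrant as an $A$-module. So $\Sym_A(\mathfrak t[-n-1])$ computes the derived symmetric algebra, and it carries a Schouten bracket. Letting polyvectors act as multi-derivations gives a map of graded dg Lie algebras
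\begin{equation}\label{liemap}
\Sym_A(\T_A[-n-1])[n+1]\longrightarrow\bigoplus_p\big(\Sym^p_A(\L_A[n+1])\big)^\vee[n+1].
\end{equation}
In weight $p$ it is $\gamma_p(\L_A[n+1])[n+1]$, up to a nonzero scalar. For every $A$, the space of maps from $k[-1](2)$ to the target of \eqref{liemap} is $P^h_{n+1}(A)$. This is proved in \cite{Me}, and stated in this form in \cite[Theorem 1.4.9]{CPTVV} and \cite[Theorem 4.5]{MS}. The map $\phi_n$ is induced by \eqref{liemap}.

For a graded dg Lie algebra $\mathfrak g$, the resolution of $k[-1](2)$ in \cite[\S4]{Me} identifies $\Map(k[-1](2),\mathfrak g)$ with the Maurer--Cartan space of $\prod_{p\geq2}\mathfrak g(p)$. By \cite[Theorem 1.1]{Be} there are natural bijections
\begin{equation}\label{homotopy}
\pi_i\big(\Map(k[-1](2),\mathfrak g),0\big)\cong\prod_{p\geq2}H^{1-i}(\mathfrak g(p)),\qquad i\geq1 .
\end{equation}
The space is connected if $H^1(\mathfrak g(p))=0$ for all $p\geq2$, as one sees by gauging away one weight at a time. From \eqref{homotopy} we get the following.

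\begin{lem}\label{bridge}
For $i\geq1$, the map $\pi_i(\phi_n)$ at the zero structure is bijective if and only if $\gamma_p(\L_A[n+1])$ is bijective on $H^{n+2-i}$ for all $p$. If this holds for all large $i$, then $\L_A[n+1]$ is tame.
\end{lem}

We now prove parts (1)--(3) of the main theorem.

\begin{prop}\label{sufficient}
If $\T_A$ is perfect, and in particular if $\L_A$ is perfect, then every $\phi_n$ is an equivalence.
\end{prop}

\begin{proof}
If $M^\vee$ is perfect, then $(M^{\otimes p})^\vee=\RHom(M^{\otimes(p-1)},M^\vee)=(M^{\otimes(p-1)})^\vee\otimes M^\vee$. By induction every $\gamma_p(M)$ is invertible. So \eqref{liemap} is a quasi-isomorphism.
\end{proof}

\begin{teo}\label{main}
Let $A$ be a cdga in degrees $\leq0$ such that $H^*(A)$ is a finitely generated $k$-algebra, and let $n\in\Z$. The following are equivalent.
\begin{enumerate}
\item[(a)] $\L_A$ is perfect.
\item[(b)] $\phi_n$ is an equivalence.
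\item[(c)] $\pi_i(\phi_n)$ is bijective at the zero structure for all large $i$.
\end{enumerate}
\end{teo}

\begin{proof}
Only (c)$\Rightarrow$(a) remains to be proved. By Lemma \ref{bridge}, $\L_A[n+1]$ is tame.

The even part of $H^*(A)$ is a finitely generated algebra, over which $H^*(A)$ is a finite module. Choose finitely many generators of its ideal of elements of negative degree. Let $A_1$ be the Koszul algebra on cocycles representing them, obtained by adjoining one odd variable for each. Then $H^*(A_1)$ is a finite $H^0(A)$-module, so it lies in degrees $[-a_1,0]$ for some $a_1$.

If $H^0(A)$ is generated by $l$ elements as an algebra, then each of its maximal ideals is generated by $l$ elements. Let $\mathfrak p$ be a maximal ideal, with residue field $\ka$, and let $K$ be the Koszul algebra over $A_1$ on $l$ generators of $\mathfrak p$. Then $H^0(K)=\ka$, and $H^*(K)$ is finite dimensional and lies in degrees $[-a_1-l,0]$. Write $\ka=k[t]/(g)$. The model $k[t,\tau]$ of $\ka$, with $d\tau=g$, maps to $K$. So $K$ is quasi-isomorphic to a negative local algebra over $\ka$. Its cotangent complexes over $k$ and over $\ka$ agree, since $\ka$ is \'etale over $k$.

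As an $A$-module, $K$ is a finite extension of shifts of $A$. Thus $K\otimes_A-$ commutes with duals and with the maps $\gamma_p$, and it changes lower cohomological bounds by at most a constant. Hence $K\otimes_A\L_A[n+1]$ is a tame $K$-module, and it is bounded above. In the triangle
$$K\otimes_A\L_A\longrightarrow\L_K\longrightarrow\L_{K/A},$$
the last term is free of finite rank, on generators whose degrees do not depend on $\mathfrak p$. By Theorem \ref{rank} and Proposition \ref{kernel}(3), the first term has finite evaluation rank. It is therefore perfect, by Proposition \ref{negative}.

So $\L_K$ is perfect, and Lemma \ref{uniform} puts $\ka_*\L_K$ in degrees $\geq-2(a_1+l)-1$. By the triangle there is an integer $N$, independent of $\mathfrak p$, such that $\ka\otimes_A\L_A\in D^{\geq-N}$.

Finally, $A$ is almost of finite presentation, so $\L_A$ is almost perfect \cite[7.2.4.31, 7.4.3.18]{HA}. Thus $H^0(A)\otimes_A\L_A$ is represented by a bounded above complex of finite free modules. The bound at all closed points shows that its Tor-amplitude is contained in $[-N,0]$. So $\L_A$ is almost perfect of finite Tor-amplitude, hence perfect \cite[7.2.4.23]{HA}.
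\end{proof}

\begin{cor}
Let $A$ be an ordinary finitely generated $k$-algebra, and let $n\in\Z$. Then $\phi_n$ is an equivalence if and only if $A$ is a local complete intersection. If it is not, and $n\geq0$, then $\pi_i(\Pois(X,n),0)$ is nontrivial for infinitely many $i$, whereas $\pi_i(P^h_{n+1}(A),0)$ is trivial for all $i\geq1$.
\end{cor}

\begin{proof}
By \cite{AH}, \cite{Av}, the complex $\L_A$ is perfect if and only if $A$ is a local complete intersection. For $n\geq0$ and $p\geq2$, the module $(\Sym^p(\L_A[n+1]))^\vee$ lies in $D^{\geq n+2}$. Now use \eqref{homotopy} and Theorem \ref{main}.
\end{proof}

\begin{rem}
The map can already fail to be onto on $\pi_0$. Let $\mathfrak l$ be a finite dimensional nonabelian Lie algebra, and let $A=k\oplus\mathfrak l$ with $\mathfrak l\cdot\mathfrak l=0$. The Lie bracket is a nonzero Poisson bracket on $A$. We claim that it comes from no point of $\Pois(X,0)$.

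Let $(e_i)$ be a basis of $\mathfrak l$, and let $\mathfrak f$ be the free graded Lie algebra on dual generators $\xi_i$ of degree $1$. The Harrison complex gives $\T_A=A\otimes\mathfrak f[1]$, with differential $x\mapsto\sum e_i\otimes[\xi_i,x]$. As $\dim\mathfrak l\geq2$, the center of $\mathfrak f$ is zero, so the cocycles are exactly $\mathfrak l\otimes\mathfrak f[1]$. A complement of the boundaries in the cocycles is then a submodule quasi-isomorphic to $\T_A$. It follows that $\T_A\otimes\L_A\to A$ factors through $\mathfrak l$, so its tensor square vanishes. Hence $\gamma_2(\L_A[1])=0$, and every Poisson bivector induces the zero bracket on $A$.
\end{rem}

\begin{teo}\label{coaffine}
Let $A$ be a cdga with bounded cohomology, $H^{<0}(A)=0$ and $H^0(A)=k$. Let $(\Sym V,d)$ be its minimal model, so that $k\otimes_A\L_A=V$.
\begin{enumerate}
\item[(1)] Every $\phi_n$ is an equivalence if and only if $\L_A$ is perfect, that is, $\dim V<\infty$.
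\item[(2)] Some $\phi_n$ is an equivalence if and only if $V$ is bounded.
\end{enumerate}
\end{teo}

\begin{proof}
The algebra $A$ is positive local.

(1) Suppose that every $\phi_n$ is an equivalence, and let $p\geq2$. Lemma \ref{bridge} with $n+1=-2e$ shows that $\gamma_p(\L_A)$ is bijective on $H^j$ for $j\leq2e(p-1)$. As $e$ is arbitrary, $\gamma_p(\L_A)$ is invertible. By Theorem \ref{rank} and Proposition \ref{kernel}(2), $\L_A$ is perfect. The converse is Proposition \ref{sufficient}.

(2) If some $\phi_n$ is an equivalence, then $V$ is bounded by Lemma \ref{bridge} and Proposition \ref{positive}. Conversely, let $V$ lie in degrees $\leq b$, with $b\geq0$. By \eqref{texact}, the source and target of $\gamma_p(\L_A[n+1])$ lie in $D^{\geq p(n+1-b)}$. For $n>2b$ and $p\geq2$ we have $p(n+1-b)>n+2$. For such $n$ both spaces are contractible.
\end{proof}

If $H^1(A)=0$ and $\dim H^*(A)<\infty$, then $V$ is finite dimensional in each degree, so the two conditions agree. They differ for the cochains of a wedge of two circles, where $V$ is infinite dimensional and lies in degree $1$.

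\section{Algebras with few derivations}

It remains to prove part (4). We work over $\Q$ and extend scalars at the end. A \emph{finite algebra} is a semi-free cdga over $\Q$ on finitely many generators of degrees $\leq-2$. An \emph{$N$-extension} of it is a finite algebra obtained by adjoining generators of degrees $\leq-N$.

\begin{lem}\label{detect}
Let $B$ be a finite algebra, and let $\theta\in\Der(B,B)$ be closed of degree $i$ and not exact. There are an integer $s$ and a finite semi-free $\Z^s$-graded dg module $M$ over $B[u_1,\dots,u_s]$ with the following property: there is no closed $\Q[u_1,\dots,u_s]$-linear operator $\nabla$ on $M$, of degree $i$ and weight zero, such that
$$\nabla(b\mu)=\theta(b)\mu+(-1)^{i|b|}b\nabla\mu\qquad(b\in B,\ \mu\in M).$$
Here $B$ has weight zero, and $u_j$ is a cocycle of degree zero whose weight is the $j$-th basis vector.
\end{lem}

\begin{proof}
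Let $B_\theta=B\oplus\epsilon B$, where $\epsilon$ is closed of degree $-i$ and $\epsilon^2=0$. Make it a bimodule, with $B$ acting on the right by multiplication and on the left through $b\mapsto b+\epsilon\theta(b)$. The extension $\epsilon B\to B_\theta\to B$ defines a map of bimodules $\eta:B\to B[i+1]$ in the derived category. This is the Hochschild class of $\theta$. It is nonzero, since by the Hochschild--Kostant--Rosenberg theorem for semi-free algebras \cite[\S5.4]{Lo}, $\Der(B,B)[-1]$ is a direct summand of the Hochschild cochain complex.

Over $\Q$, bimodules are the same as exact functors of $\infty$-categories $\mathrm{Perf}(B)\to D(B)$ \cite[7.1.2.4]{HA}. So $\eta$ is a nonzero natural transformation from the inclusion to its shift. Every small $\infty$-category is a localization of a poset \cite[Tag 02MD]{Ker}. Choose a localization $\Pi\to\mathrm{Perf}(B)$ with $\Pi$ a poset. Restriction along it is fully faithful, so $\eta|_\Pi\neq0$.

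The complex of natural transformations over $\Pi$ is the homotopy limit of those over the finite subposets. The latter have finite dimensional cohomology in each degree. Cohomology commutes with cofiltered limits of such complexes, because these are dual to filtered colimits. Hence $\eta|_{\Pi'}\neq0$ for some finite subposet $\Pi'$.

Embed $\Pi'$ in the poset $\Z^s$, with $s=|\Pi'|$, by sending $\pi$ to the indicator function of $\{\pi':\pi'\leq\pi\}$. Let $M:\Z^s\to D(B)$ be the left Kan extension of our diagram. It restricts to that diagram on $\Pi'$, so $\eta_M\neq0$. By rectification of diagrams \cite[1.3.4.25]{HA}, functors $\Z^s\to D(B)$ form the derived category of $\Z^s$-graded dg modules over $B[u_1,\dots,u_s]$. A diagram of perfect modules on a finite poset is a finite extension of free diagrams on perfect modules. Perfect $B$-modules have finite semi-free models, so $M$ has one too.

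If an operator $\nabla$ existed, then $\mu\mapsto\mu+\epsilon\nabla\mu$ would be a section of $B_\theta\otimes_BM\to M$. This would force $\eta_M=0$.
\end{proof}

\begin{prop}\label{kill}
Let $B$ be a finite algebra, $I\subset\Z$ a finite set and $N$ an integer. There is an $N$-extension $B'$ of $B$ such that $H^i\Der(B',B')\to H^i\Der(B,B')$ is zero for all $i\in I$.
\end{prop}

\begin{proof}
Increase $N$ so that $H^i\Der(B,B')=H^i\Der(B,B)$ for all $i\in I$ and all $N$-extensions $B'$. These spaces are finite dimensional.

Let $\theta$ represent a nonzero class of degree $i\in I$, and take $M$ as in Lemma \ref{detect}. Put
$$B^\theta=\Sym_{B[u_1,\dots,u_s]}(M).$$
This algebra has weights in $\Z^{s+1}$, the last one being the symmetric degree, and it retracts onto $B$. Choose a linear form $\lambda:\Z^{s+1}\to\Z$ that is very large on the weights of the new generators. Lower the degree of each element of weight $w$ by $2\lambda(w)$. This makes $B^\theta$ an $N$-extension of $B$.

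We claim that $[\theta]$ is not in the image of $H^i\Der(B^\theta,B^\theta)$. Otherwise $\theta$ extends to a closed derivation $\theta'$ of $B^\theta$, since restriction of derivations is surjective. We may replace $\theta'$ by its component of weight zero. Then $\theta'(u_j)=b_ju_j$ for cocycles $b_j\in B$. Let $\varepsilon_j$ be the Euler derivation of the $j$-th weight. The derivation $\theta'-\sum b_j\varepsilon_j$ is closed, extends $\theta$, and kills the $u_j$. Its restriction to $M$ is an operator of the kind excluded by Lemma \ref{detect}. This proves the claim.

By finite dimensionality, there are finitely many $B^\theta$ whose images in $\bigoplus_{i\in I}H^i\Der(B,B)$ have zero intersection. Let $B'$ be their tensor product over $B$. It retracts onto each factor, so its image is contained in that intersection.
\end{proof}

\begin{teo}\label{examples}
There are two cdgas $A$ over $k$, in degrees $\leq0$, with $A^0=H^0(A)=k$ and $\dim A^i<\infty$ for all $i$, such that $\L_A$ is not perfect and every $\phi_n$ is an equivalence. For the first, $\T_A=0$. For the second, $\T_A$ is an infinite direct sum of shifts of $A$.
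\end{teo}

\begin{proof}
In both cases we build a chain of finite algebras $B_0\subset B_1\subset\cdots$, starting from $B_0=\Q[x]$ with $|x|=-2$. We always take the degrees of new generators so low that the finitely many cohomology groups considered so far do not change. We also take them below $-3$ and tending to $-\infty$.

For the first example, Proposition \ref{kill} gives $B_j$ such that $H^i\Der(B_j,B_j)\to H^i\Der(B_{j-1},B_j)$ is zero for $|i|\leq j$. Put $A=k\otimes\bigcup_jB_j$. The complexes $\Der_\Q(B_j,A)$ form a tower of surjections with limit $\T_A$. In each degree the transition maps are eventually zero on cohomology. So $\T_A=0$, and every $\phi_n$ is an equivalence by Proposition \ref{sufficient}. The generator $x$ shows that $\L_A\neq0$. A nonzero module with zero dual is not perfect.

For the second example we also choose odd integers $h_j>0$ and cocycles $z_j\in B_j$ of degree $1-h_j$. Adjoining $y_j$ will always mean adjoining an odd variable with $dy_j=z_j$. We construct $B_j$ from $B_{j-1}$ in two steps.

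First, suppose that new generators must have degree $\leq-N$, and choose $h_j>N+j+\sum_{t<j}h_t$. Attach finitely many generators to $B_{j-1}$ so as to kill its cohomology in degrees $[-jh_j-j,-N]$. Call the result $B'$, and adjoin to it a free cocycle $z_j$. Then $B'[z_j,y_1,\dots,y_j]\simeq B'[y_1,\dots,y_{j-1}]$ has no cohomology in degrees
\begin{equation}\label{gap}
[-jh_j-j,\ -h_j+j].
\end{equation}

Second, starting from $B'[z_j]$, apply Proposition \ref{kill} successively $2^j$ times, with $I=\{-j,\dots,j+\sum_{t\leq j}h_t\}$. Call the result $B_j$. The $B_j$-module $A_j=B_j[y_1,\dots,y_j]$ has a filtration of length $2^j$ whose quotients are shifts $B_j[h]$ with $0\leq h\leq\sum_{t\leq j}h_t$. For $|i|\leq j$, each of the $2^j$ restriction maps moves a class of degree $i$ with coefficients in $A_j$ one step down this filtration. So $H^i\Der(B_j,A_j)\to H^i\Der(B_{j-1},A_j)$ is zero for $|i|\leq j$.

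Put $B=k\otimes\bigcup_jB_j$ and $A=B[y_1,y_2,\dots]$. As before, $\Der_k(B,A)$ is acyclic. Thus the first term of the triangle
$$\textstyle A\otimes_B\L_B\longrightarrow\L_A\longrightarrow F=\bigoplus_jA[h_j]$$
has zero dual, and so does its tensor product with any module. It follows that for $p\geq1$
$$(\L_A^{\otimes p})^\vee=(F^{\otimes p})^\vee=\prod_{j_1,\dots,j_p}A[-h_{j_1}-\dots-h_{j_p}].$$
Fix $p$ and $i$. If $j=\max_tj_t$ is at least $\max(p,|i|)$, then $i-\sum_th_{j_t}$ lies in the interval \eqref{gap}, where $A$ has no cohomology. So only finitely many factors contribute to $H^i$, and the product agrees with the direct sum. Hence $\T_A=\bigoplus_jA[-h_j]$, and $\T_A^{\otimes p}\to(\L_A^{\otimes p})^\vee$ is invertible for all $p$. Therefore \eqref{liemap} is a quasi-isomorphism for every $n$. Since $\T_A$ is not perfect, neither is $\L_A$.
\end{proof}

\begin{rem}
In the first example both spaces are contractible. The same tower argument shows that $A\otimes k[t_1,t_2]$ has a free tangent complex of rank two, while its cotangent complex is not perfect. So Proposition \ref{sufficient} also covers new algebras that carry nonzero Poisson structures.
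\end{rem}

\end{document}
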